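\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\def\cN{{\cal N}}

\begin{document}

\title{Regular dyonic black holes with independent mass and charges\\ in nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study static, spherically symmetric dyons in general relativity coupled to nonlinear electrodynamics. The Lagrangian $L(f,J)$ may depend on both field invariants. It has a Maxwell weak-field limit, but no monotonicity or convexity is assumed. In earlier examples of regular dyons the charge ratio $q_e/q_m$ is fixed by the coupling constants, and the mass is fixed by the charges. We determine how far these two restrictions can be removed. An explicit analytic, parity-invariant Lagrangian obeying the dominant energy condition is shown to have a regular solution for every $q_e$ and every $q_m\ne0$. In any theory, the charges determine the mass of a regular solution unless $q_e/q_m$ belongs to an at most countable exceptional set. Conversely, every countable set is the exceptional set of some smooth Lagrangian, and each exceptional pair of charges then admits regular solutions of every mass above a threshold, obeying the dominant energy condition. Thus, if the charges are quantized, a single theory can contain regular black holes with independent mass, electric charge and nonzero magnetic charge.
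\end{abstract}

\section{Introduction. Earlier results}

Nonlinear electrodynamics (NED) is the best studied source of regular black holes (BHs) and solitons in general relativity (GR). It goes back to Born and Infeld \cite{BI} and to Heisenberg and Euler \cite{HE}, whose Lagrangians contain both invariants of the electromagnetic field. We keep both of them and take the action
\begin{equation}\label{S}
 S=\frac12\int\sqrt{-g}\,d^4x\,[R-L(f,J)],\qquad
 f=F_{\mu\nu}F^{\mu\nu},\quad J=F_{\mu\nu}{}^*F^{\mu\nu},
\end{equation}
with $c=8\pi G=1$. Throughout, $L$ is a single-valued $C^1$ function on an open set containing $f=J=0$, and it has a \emph{Maxwell limit}: $L=0$, $L_f=1$, $L_J=0$ at that point. Subscripts denote derivatives.

A static, spherically symmetric field has radial electric and magnetic components $E(r)$, $B(r)$, with $f=2(B^2-E^2)$ and $J=4EB$. Its radial pressure is minus its energy density $\rho$, so the metric can be taken as
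\begin{equation}\label{ds}
 ds^2=A\,dt^2-\frac{dr^2}{A}-r^2d\Omega^2,\qquad A=1-\frac{2M(r)}{r}.
\end{equation}
The field equations reduce to (see, e.g., \cite{BJS})
\begin{align}
 &B=q_m/r^2,\qquad D\equiv L_fE-L_JB=q_e/r^2,\label{Max}\\
 &2M'=r^2\rho,\qquad r\rho'=-2(\rho+p).\label{Ein}
\end{align}
Here $q_e$ and $q_m$ are the charges, $p$ is the transverse pressure, and
\begin{equation}\label{SET}
 \rho=\tfrac12L+2ED,\qquad \rho+p=2L_f(E^2+B^2),\qquad \rho-p=L-fL_f-JL_J.
\end{equation}
The dominant energy condition (DEC) is $|p|\le\rho$. By a \emph{solution} we mean one defined for all $r>0$, with $E\in C^1$ and $E\to0$ as $r\to\infty$. Its mass is $m=M(\infty)$. We put $q^2=q_e^2+q_m^2$.

Electric solutions were found by Pellicer and Torrence \cite{PT}. For $L=L(f)$ with a Maxwell limit, Bronnikov \cite{B01} showed that a regular center requires $q_e=0$, and he constructed regular magnetic solutions. Later \cite{B17} he reduced the dyonic problem for $L(f)$ to quadratures, under the condition that $L(f)$ and $r(f)$ are monotonic. He also noticed that the truncated Born--Infeld theory has a Reissner--Nordstr\"om (RN) solution when $q_e^2=q_m^2$.

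Dyons have since been studied in many particular theories, e.g., \cite{Kru,Luo,AAS}. The RN solution with $q_e^2=q_m^2$ is now known to be common to $L(f)$ theories \cite{RT,BBNT}, and it is remarked in \cite{BBNT} that a uniqueness theorem is lacking. Russo and Townsend \cite{RT} wrote the general dyonic metric for theories that possess a Hamiltonian. They proved that causal theories have no regular solutions.

The no-go theorem of \cite{B01} was extended to several classes of $L(f,J)$ in \cite{BSJ}, but regular dyons do exist. Tsuda, Suzuki and Tomizawa \cite{TST} derived a necessary condition for them and obtained an example by adding a term linear in $J$ to $L(f)$. Bokuli\'c, Juri\'c and Smoli\'c \cite{BJS} found examples with a Maxwell limit. The Lagrangians of both papers violate parity, and their regular dyons have a single value of $q_e/q_m$, set by the couplings. Instabilities of regular cores are discussed in \cite{DFT,CL}.

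The central result of \cite{BJS} is that the mass and charges of a regular solution of \eqref{S} cannot be independent. Its derivation assumes that $E$ is a differentiable function of $m$, $q_e$ and $q_m$.

Two questions remain. Can one theory have regular dyons with all charge ratios? And do the charges fix the mass if nothing is assumed about the dependence of the field on the parameters? We answer the first in the affirmative (Theorem~\ref{t3}). For the second, we prove that the mass is fixed for all but countably many ratios (Theorem~\ref{t2}), and that it can be free for any prescribed countable set of ratios (Theorem~\ref{t4}). We start by recalling the case of one charge.

\section{Regular centers and solutions with one charge}

As in \cite{BJS}, a solution is called \emph{regular} if its Kretschmann scalar $A''^2+4A'^2/r^2+4(1-A)^2/r^4$ is bounded. By \eqref{Ein},
\[
 \frac{1-A}{r^2}=\frac{2M}{r^3},\qquad \frac{A'}{r}=\frac{2M}{r^3}-\rho,\qquad
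 A''=2(\rho+p)-\frac{4M}{r^3}.
\]
Hence a solution is regular if and only if $\rho$ and $p$ are bounded and $M(0)=0$. In that case $A=1-r^2\int_0^1\rho(rs)s^2ds$. If, in addition, $\rho$ is a $C^\infty$ function of $r^2$ up to $r=0$, the metric is $C^\infty$ at the center in Cartesian coordinates.

For a magnetic solution of an $L(f)$ theory with $E=0$ we have $\rho=\frac12L(2q_m^2/r^4)$. Regularity requires bounded $L$ and $fL_f$, and $M(0)=0$ gives $m\propto|q_m|^{3/2}$ \cite{B01,BJS}.

For $q_m=0$, $q_e\ne0$ and any $L(f,J)$, we have $\rho+p=2q_eE/r^2$. If this is bounded, then $E\to0$ at the center. The Maxwell limit then gives $D\to0$, contrary to \eqref{Max} \cite{B01,BSJ}. So a regular charged solution must have $q_m\ne0$. Since $F_{\mu\nu}\to-F_{\mu\nu}$ is a symmetry, we take $q_m>0$ in all derivations.

\section{Dyonic solutions and their uniqueness}

Unlike the invariant $f$ used in \cite{B17}, the field $B=q_m/r^2$ is always a good radial coordinate. It is also a function of the invariants:
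\begin{equation}\label{yB}
 B^2=\tfrac14\big(f+\sqrt{f^2+J^2}\big),\qquad y\equiv\tfrac12J=2EB,\qquad f=2B^2-\frac{y^2}{2B^2}.
\end{equation}
The pair $(y,B)$ with $B>0$ is an analytic coordinate system on the $(f,J)$ plane with the half-line $J=0$, $f\le0$ removed. Let
\[
 \Phi(y,B)=-\tfrac12L,\qquad \nu=q_e/q_m.
\]
The chain rule gives
\begin{equation}\label{dPhi}
 \Phi_y=D/B,\qquad -B\Phi_B=2L_f(E^2+B^2)=\rho+p.
\end{equation}
Therefore the second equation in \eqref{Max} and the expression for the density become
\begin{equation}\label{br}
 \Phi_y(y,B)=\nu,\qquad \rho=\nu y-\Phi(y,B).
\end{equation}
We call a $C^1$ function $y(B)$, $0<B<\infty$, a \emph{branch} with ratio $\nu$ if it satisfies $\Phi_y=\nu$ and $E=y/(2B)\to0$ as $B\to0$.

On a branch, $d\rho/dB=-\Phi_B$. By \eqref{dPhi} this means
\begin{equation}\label{cons}
 B\,d\rho/dB=\rho+p,
\end{equation}
which is the second equation in \eqref{Ein}. The DEC takes the form $0\le B\,d\rho/dB\le2\rho$. Furthermore, the Maxwell limit implies
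\begin{equation}\label{as}
 \frac EB=\frac{\nu+L_J}{L_f}\to\nu,\qquad \frac{\rho}{B^2}\to1+\nu^2\qquad (B\to0),
\end{equation}
so the first equation in \eqref{Ein} can be integrated from infinity. We obtain:

\begin{theorem}\label{t1}
The solutions with charges $q_e$ and $q_m\ne0$ correspond one-to-one to pairs consisting of a branch with ratio $\nu$ and a real number $m$. Their mass function is
\begin{equation}\label{M}
 M(r)=m-\frac{|q_m|^{3/2}}4\int_0^{|q_m|/r^2}\rho(B)\,B^{-5/2}dB.
\end{equation}
A solution is regular if and only if $\rho$ and $B\,d\rho/dB$ are bounded and
\begin{equation}\label{m}
 m=\frac{|q_m|^{3/2}}4\int_0^\infty\rho(B)\,B^{-5/2}dB.
\end{equation}
\end{theorem}

For the Maxwell theory, $\Phi=y^2/(4B^2)-B^2$, so $y=2\nu B^2$ and $\rho=q^2/r^4$, and we recover the RN metric. If $\Phi$ is strictly convex in $y$, then \eqref{br} is a Legendre transformation and \eqref{M} is the Hamiltonian formula of \cite{RT}. For $L(f)$ with monotonic $r(f)$, passing to the variable $f$ gives the scheme of \cite{B17}. The form \eqref{br} is useful because it also covers theories with several branches.

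The dependence on $J$ is essential for regularity. If $L=L(f)$ and $\nu\ne0$, then $L_fE=\nu B$, so $L_f$ never vanishes on a branch and stays positive. Hence $B\,d\rho/dB\ge4L_f|E|B=4|\nu|B^2$, and $\rho\ge2|q_eq_m|/r^4$ everywhere.

We turn to uniqueness. Let $y$ and $\tilde y$ be any branches with ratios $\nu<\tilde\nu$. By \eqref{as}, $y<\tilde y$ at small $B$. They cannot meet, since $\Phi_y$ would take two values at a common point. Thus
\begin{equation}\label{ord}
 \nu<\tilde\nu\quad\Longrightarrow\quad y(B)<\tilde y(B)\ \text{ for all }B>0.
\end{equation}
Call a ratio \emph{exceptional} if it has two different branches. For such a ratio there is a point $(y_0,B_0)$ with rational coordinates lying strictly between two of its branches. By \eqref{ord}, one point cannot serve two different ratios. So the exceptional ratios are at most countable.

Next, let $L$ be real-analytic. Since $\partial D/\partial E=1$ at $E=B=0$, the implicit function theorem shows that all branches with a given $\nu$ coincide at small $B$. For the same reason, $\Phi_y-\nu$ is not identically zero in the connected component of its domain that contains these branches. By the Weierstrass preparation theorem and Puiseux's theorem, a branch is given on each side of any $B_0>0$ by a convergent series in fractional powers of $|B-B_0|$. If the branch is $C^\infty$, only integer powers occur, and both series are its Taylor series. A $C^\infty$ branch is therefore analytic, and hence unique.

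Finally, for any $L$ and fixed $\nu$ and $B$, Eq.~\eqref{br} says that $\rho$ is a critical value of the $C^1$ function $y\mapsto\nu y-\Phi(y,B)$. The critical values of a $C^1$ function of one variable form a set of measure zero (Sard's theorem). A continuous function on an interval with values in such a set is constant. Together with \eqref{m}, these three arguments prove:

\begin{theorem}\label{t2}
{\rm(a)} In any theory the set of exceptional ratios is at most countable. For any other ratio the charges determine the field, and there is at most one regular solution. Its mass has the form $m=\mu(q_e/q_m)|q_m|^{3/2}$.

{\rm(b)} If $L$ is real-analytic, every ratio has at most one $C^\infty$ branch.

{\rm(c)} Consider regular solutions with fixed charges, labeled by a parameter that runs over an interval. If $\rho$ at each $r$ is continuous in this parameter, then all of them have the same metric.
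\end{theorem}

By part (b), in an analytic $L(f)$ theory the RN solutions are the only smooth ones with $q_e^2=q_m^2$. Parts (a) and (c) establish the mass--charge relation of \cite{BJS} without its differentiability assumption, but they leave room for exceptions. We will see in Section~5 that these occur.

\section{Regular dyons with arbitrary charges}

Equation \eqref{br} suggests a way to regularize all ratios at once: $\Phi$ should tend to a convex function of $y$ alone as $B\to\infty$. Consider
\begin{equation}\label{L1}
 L=\beta\big(1-e^{-f/\beta}\big)-\gamma J^2,\qquad \beta,\gamma>0.
\end{equation}
The first term is exponential electrodynamics \cite{Hendi}. The second is the interaction used in quasi-topological electromagnetism \cite{Liu}. For $\gamma=7/(8\beta)$, the terms of fourth order in the field have the Heisenberg--Euler form.

In this theory $L_f>0$, and
\[
 \rho-p=\beta\big[1-(1+f/\beta)e^{-f/\beta}\big]+\gamma J^2\ge0.
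\]
Any non-null field has parallel $\bf E$ and $\bf B$ in some frame, where \eqref{SET} applies. So the DEC holds for all non-null fields, and for null fields by continuity.

Equations \eqref{br} now read
\begin{equation}\label{y1}
 y\Big(4\gamma+\frac{u}{2B^2}\Big)=\nu,\qquad
 \rho=\nu y-2\gamma y^2+\frac\beta2(1-u),\qquad
 u\equiv\exp\Big(\frac{y^2}{2\beta B^2}-\frac{2B^2}{\beta}\Big).
\end{equation}
The $y$ derivative of the left-hand side of the first equation is at least $4\gamma$. So there is exactly one root for each $\nu$ and $B$, and it is analytic. It obeys $|E|\le|\nu|Be^{2B^2/\beta}$ and is therefore a branch.

To examine the center, put $x=1/B=r^2/q_m$. The function $u=e^{-2/(\beta x^2)}e^{x^2y^2/(2\beta)}$, set equal to zero at $x=0$, is $C^\infty$ in $(x,y)$. By the implicit function theorem, $y$ and $\rho$ are $C^\infty$ functions of $r^2$ up to $r=0$, where $y=\nu/(4\gamma)$. Thus the solution with the mass \eqref{m} is regular.

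For this solution,
\[
 1-A=\tfrac12q_m\sqrt B\int_B^\infty\rho(s)s^{-5/2}ds.
\]
The coefficient of $q_m$ depends only on $\nu$ and $B$. It is positive and tends to zero as $B\to0$ and as $B\to\infty$. Let $1/q_c(\nu)$ be its maximum. We have shown:

\begin{theorem}\label{t3}
For every $q_e$ and every $q_m\ne0$, the theory \eqref{L1} has exactly one regular solution. It obeys the DEC, its metric is $C^\infty$ at the center, and its central density is $\beta/2+q_e^2/(8\gamma q_m^2)$. It is a BH if $|q_m|\ge q_c(\nu)$ and a soliton without horizons otherwise.
\end{theorem}

By Section~2, no theory with a Maxwell limit has regular solutions for a larger set of nonzero charges.

Further examples follow from a substitution. Replace $\Phi(y,B)$ by $\Phi(y,b(B))$. By \eqref{br}, a root $y(B)$ with density $\rho(B)$ turns into the root $y(b(B))$ with density $\rho(b(B))$. Starting from the Maxwell theory and $b^2=B^2/(1+B^2)$, we get
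\[
 L=f-\frac{J^2}8-\frac{2B^4}{1+B^2},
\]
with $B$ given by \eqref{yB}. This Lagrangian is $C^1$, and it is analytic except at $f=J=0$. Its regular dyons are elementary:
\begin{equation}
 E=\frac{q_er^2}{r^4+q_m^2},\qquad
 A=1-\frac{q^2}{r}\int_0^r\frac{s^2ds}{s^4+q_m^2},\qquad
 m=\frac{\pi q^2}{4\sqrt{2|q_m|}}.
\end{equation}

In both examples the central density grows without bound as $|\nu|\to\infty$. Some growth is unavoidable whenever there are branches $y_\nu(B)$ for all $\nu$, continuous in $\nu$ at each $B$. Indeed, by \eqref{ord} the map $\nu\mapsto y_\nu(B)$ is increasing, and its inverse is $\Phi_y$. So $\Phi$ is strictly convex on its range, and the Legendre transform $\rho_\nu(B)$ is convex in $\nu$, with derivative $y_\nu(B)$. By \eqref{as} we can fix a small $B$ at which $y_{-1}<0<y_1$. Convexity then gives
\begin{equation}\label{lin}
 \sup_r\rho\ge C_1|q_e/q_m|-C_2,
\end{equation}
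with constants $C_1>0$ and $C_2$ independent of the charges. This is a quantitative form of the electric no-go theorem.

The linear rate in \eqref{lin} is attained. In the Born--Infeld theory $L=4(1+f/2-J^2/16)^{1/2}-4$ one has $\rho=2[1+(1+\nu^2)B^2]^{1/2}-2$. The substitution with a smooth nondecreasing $b$, equal to $B$ for $B\le1$ and constant for $B\ge2$, gives regular dyons with $\sup\rho=O(|\nu|)$ at large $|\nu|$.

\section{Regular dyons with arbitrary mass}

By Theorem~\ref{t2}(c), the mass cannot be changed by deforming a regular solution continuously. However, a branch may face infinitely many discrete choices on its way to the center, and the resulting masses can fill an interval. We first show this in an explicit example and then give the general construction.

Take an integer $l\ge1$ and the entire function
\begin{equation}\label{L2}
 L=1-e^{-f}-\frac{P(f)J^2}{2}-\frac{J^4}{32},\qquad
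 P(f)=\frac{e^{-f}}{2f}\big[(1-f)\cos^{4l}(10f)-1\big].
\end{equation}
Let $q_e=0$, $z=2B^2$ and $v=y^2$. Then $f=z-v/z$ and $\Phi=(e^{-f}-1)/2+vP(f)+v^2/4$. The equation $\Phi_y=2y\Phi_v=0$ always has the root $y=0$. Moreover,
\[
 \Phi_v\big|_{v=0}=\frac{1-z}{2z}e^{-z}\cos^{4l}(10z),\qquad
 \Phi_{vv}=\tfrac12+O(e^{-z})\quad(|v|\le1,\ z\to\infty).
\]
So at large $z$ there is a second root $v=e^{-z}\cos^{4l}(10z)\,G(z)$, where $G$ is analytic and tends to 1. The function $y=\sqrt v$ vanishes to order $2l$ at the points $z_j=(j+\frac12)\pi/10$. On each interval $[z_j,z_{j+1}]$ with large $j$ we may take either root, and every sequence of choices gives a branch of class $C^{2l-1}$.

On all these branches $\rho\to1/2$ and $L_f=e^{-z}(1+o(1))$, so $\rho+p\to0$. Each of them thus gives a regular solution. Taking the second root raises $\rho=-\Phi$ by $(1+o(1))v^2/4$. If $\delta_j>0$ is the resulting contribution of the $j$th interval to the mass \eqref{m}, then
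\[
 \delta_{j+1}/\delta_j\to e^{-\pi/5}>1/2.
\]
Hence $\delta_j\le\sum_{i>j}\delta_i$ for all $j$ from some $j_0$ on. The subsums of a convergent positive series with this property fill the whole interval $[0,\sum_{j\ge j_0}\delta_j]$, as one sees by choosing the terms greedily \cite{Kak}. Thus, \emph{in the analytic theory \eqref{L2}, the masses of regular solutions with $q_e=0$ and any given $q_m\ne0$ cover an interval}. The example also shows that $C^\infty$ cannot be replaced by any finite smoothness in Theorem~\ref{t2}(b).

We now construct a theory in which the fields are $C^\infty$, the mass is unbounded, and the exceptional ratios form any prescribed finite or countable set $\cN=\{\nu_1,\nu_2,\dots\}$ of distinct numbers. It suffices to give a smooth $\Phi(y,B)$ that equals the Maxwell expression for $B\le1$. Indeed, the region $B<1$ is a neighborhood of the half-line not covered by $(y,B)$, so $L$ is then $C^\infty$ on the whole $(f,J)$ plane. We fix a smooth step function $\chi$ with
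\[
 \chi(s)=0\ \ (s\le0),\qquad \chi(s)=1\ \ (s\ge1),\qquad 0<\chi'(s)\le\tfrac54\ \ (0<s<1).
\]

\medskip\noindent
{\bf Step 1: a regular background theory.} Choose smooth functions $a(B)$ and $h(B)$ such that
\begin{align*}
 &a=h=B^2\quad(B\le1),\qquad a=2,\quad h=3-2/B\quad(B\ge2),\\
 &0\le Ba'\le2a,\qquad 0<Bh'\le2h\quad\text{for all }B>0.
\end{align*}
This is possible because the mean logarithmic slope required on $[1,2]$ is 1, which is inside the allowed range. Put
\[
 \Phi_0=\frac{y^2}{4a(B)}-h(B).
\]
The branches of $\Phi_0$ are $y=2\nu a$. Their density $\rho=\nu^2a+h$ obeys the DEC. For $B\ge2$ we have $\Phi_0=K_0(y)-h$, where $K_0=y^2/8$.

\medskip\noindent
{\bf Step 2: straight segments.} We open an interval at each slope $\nu_n$, much as in Denjoy's construction for circle maps. More precisely, we construct smooth convex functions $K_n(y)$ and disjoint closed intervals $S_n$ of positive length with these properties:
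\begin{itemize}
\item[(i)] $K_n'=\nu_j$ on $S_j$ for $j\le n$, and $K_n''>0$ elsewhere;
\item[(ii)] $0\le K_{n-1}-K_n\le4^{-n}$, and this difference has compact support disjoint from $S_1,\dots,S_{n-1}$;
\item[(iii)] $S_n$ contains the point $y_n$ at which $K'_{n-1}=\nu_n$.
\end{itemize}

Suppose $K_{n-1}$ is given. The point $y_n$ exists, is unique, and lies outside the earlier intervals. Choose $d>0$ such that $K_{n-1}''>0$ for $|y-y_n|\le d$. For $0\le\eta\le d$ put $w(\eta)=K_{n-1}'(y_n+\eta)-\nu_n$. Fix a smooth $\psi\ge0$ with unit integral and support in $(d/2,d)$. For $0<\sigma<d/4$ replace $w$ by
\[
 \tilde w(\eta)=\chi(\eta/\sigma-1)\,w(\eta)+\kappa\,\psi(\eta),\qquad
 \kappa=\int_0^{2\sigma}\big[1-\chi(\eta/\sigma-1)\big]w\,d\eta=O(\sigma^2).
\]
Then $\tilde w=0$ on $[0,\sigma]$ and $\tilde w=w$ near $d$. For small $\sigma$ we have $\tilde w'>0$ on $(\sigma,d]$. The integral $\int_0^\eta(w-\tilde w)$ rises from 0 to $\kappa$ and then returns to 0. Do the same to the left of $y_n$, with $w(\eta)=\nu_n-K'_{n-1}(y_n-\eta)$. Let $K_n$ be the function with the modified derivative and with $K_n(y_n)=K_{n-1}(y_n)$. For small enough $\sigma$ it satisfies (i)--(iii), with $S_n=[y_n-\sigma,y_n+\sigma]$.

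We switch these changes on one after another:
\begin{equation}\label{Psi}
 \Psi(y,B)=\Phi_0-\sum_n\chi(B-n-1)\big[K_{n-1}(y)-K_n(y)\big].
\end{equation}
The sum is finite on any bounded range of $B$. For $n+1\le B\le n+2$, the function $\Psi+h$ is a convex combination of $K_{n-1}$ and $K_n$. Consequently, $\Psi_y$ is nondecreasing in $y$ and takes all real values. Also, $\Psi_{yy}>0$ outside the strips
\[
 \Sigma_n=\{y\in S_n,\ B\ge n+2\},
\]
while in $\Sigma_n$ we have $\Psi=\nu_ny-h(B)+{\rm const}$.

For $\nu\notin\cN$, the equation $\Psi_y=\nu$ has a unique root $y_\nu(B)$, which is smooth and avoids all the strips. For $\nu=\nu_n$, the root is unique and smooth for $B<n+2$. It equals $y_n$ for $n+1\le B<n+2$, and we continue it by this constant. In both cases the density is
\[
 \rho_\nu^0(B)=\max_y(\nu y-\Psi).
\]
For $B\le2$ it is the density of Step~1. For $B\ge2$, property (ii) gives
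\begin{equation}\label{r0}
 2\nu^2+h\le\rho^0_\nu\le2\nu^2+h+\tfrac13,\qquad
 0<B\frac{d\rho^0_\nu}{dB}\le\frac2B+\frac54(n+2)4^{-n}<2,
\end{equation}
where the integer $n\ge1$ is defined by $n+1\le B<n+2$. Since $h\ge2$ here, the DEC holds with a margin:
\begin{equation}\label{marg}
 2\rho_\nu^0-B\,d\rho_\nu^0/dB>2\qquad(B\ge2).
\end{equation}
By \eqref{r0}, each of these branches gives a regular solution. Denote its mass \eqref{m} by $m_0$. We have $\rho^0_\nu=(1+\nu^2)B^2$ for $B\le1$, and $1\le\rho_\nu^0/(1+\nu^2)\le10/3$ for $B\ge1$. Hence
\begin{equation}\label{m0}
 \frac{2q^2}{3r_*}\le m_0\le\frac{4q^2}{3r_*},
\end{equation}
where $r_*=\sqrt{q_m}$ is the radius at which $B=1$.

\medskip\noindent
{\bf Step 3: branching inside the strips.} Fix $n$ and put $k_0=n+3$. By \eqref{m}, adding $\chi(B-k)$ to the density adds $q_m^{3/2}I_k$ to the mass, where
\[
 I_k=\frac14\int_k^\infty\chi(B-k)B^{-5/2}dB,\qquad
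 \tfrac16(k+1)^{-3/2}\le I_k\le\tfrac16k^{-3/2}.
\]
For integers $k\ge k_0$ we introduce large and small steps, of heights
\begin{equation}\label{steps}
 \alpha_k=c_n\sqrt k,\qquad \tilde\alpha_k=c_n2^{k_0-1-k}/I_k,
\end{equation}
where $c_n>0$ will be chosen below.

Place a Cantor set in the interior of $S_n$. Label its points by pairs of binary sequences $(\epsilon_k,\tilde\epsilon_k)$, $k\ge k_0$, using the odd and even digits of the usual address. Each digit divides the Cantor set into two disjoint compact sets. So there are smooth functions $\xi_k(y),\tilde\xi_k(y)\ge0$, supported in the interior of $S_n$, which equal $\epsilon_k$ and $\tilde\epsilon_k$, respectively, in a neighborhood of each point of the Cantor set. Our theory is
\begin{equation}\label{final}
 \Phi=\Psi-\sum_nW_n,\qquad
 W_n(y,B)=\sum_{k\ge n+3}\big[\alpha_k\xi_k(y)+\tilde\alpha_k\tilde\xi_k(y)\big]\chi(B-k),
\end{equation}
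where the heights and the functions in $W_n$ are those belonging to $S_n$. Only finitely many terms are nonzero on any bounded range of $B$, so $\Phi$ is $C^\infty$. All terms subtracted from $\Phi_0$ in \eqref{Psi} and \eqref{final} are nondecreasing in $B$, and $\partial_B\Phi_0<0$. By \eqref{dPhi}, $L_f>0$ everywhere.

Now let $\nu=\nu_n$. Follow the branch of Step~2 up to $B=n+2$. For $n+2\le B\le n+3$, the equation $\Phi_y=\nu_n$ holds throughout $S_n$, so we can move smoothly from $y_n$ to any point of the Cantor set. After that, keep $y$ constant. At such a point $\partial_yW_n=0$, so this is a $C^\infty$ branch. Its density is
\begin{equation}\label{rho}
 \rho=\rho_\nu^0+W,\qquad
 W(B)=\sum_{k\ge k_0}(\epsilon_k\alpha_k+\tilde\epsilon_k\tilde\alpha_k)\chi(B-k).
\end{equation}
We use the sequences with $\epsilon_k=1$ for $k<k_1$ and $\epsilon_k=0$ for $k\ge k_1$, where $k_1\ge k_0$ is finite. The $\tilde\epsilon_k$ are arbitrary. Three properties remain to be checked.

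First, the center is smooth. At large $B$ we have $\rho^0_\nu={\rm const}-2/B$. The difference $W(\infty)-W(B)$ and all its derivatives are $O(B^{3/2}2^{-B})$. So $\rho$ is a $C^\infty$ function of $r^2=q_m/B$ up to $r=0$.

Second, the DEC holds for small $c_n$. Clearly $W'\ge0$. On an interval $[k,k+1]$ with $k_0\le k<k_1$,
\[
 BW'-2W\le c_n\Big[\frac54(k+1)\sqrt k-2\sum_{j=k_0}^{k-1}\sqrt j\Big]+\frac54(k+1)\tilde\alpha_k.
\]
For $k\ge k_1$ the last term alone is an upper bound. The bracket behaves as $(\frac54-\frac43)k^{3/2}$ at large $k$, so it is bounded above. The sequence $(k+1)\tilde\alpha_k/c_n$ is bounded as well. Thus $BW'-2W\le c_nC$, where $C>0$ depends on $n$ only. We take $c_n=1/C$, and the DEC follows from \eqref{marg}.

Third, all masses $m\ge m_0$ occur. By \eqref{m}, \eqref{steps} and \eqref{rho},
\begin{equation}
 \frac{m-m_0}{q_m^{3/2}}=\sum_{k=k_0}^{k_1-1}\alpha_kI_k+c_n\sum_{k\ge k_0}\tilde\epsilon_k2^{k_0-1-k}.
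\end{equation}
The terms of the first sum are smaller than $c_n$ and behave as $c_n/(6k)$, so their series diverges. The second sum is a binary expansion, and the second term takes every value in $[0,c_n]$. The right-hand side therefore takes every nonnegative value.

\medskip\noindent
{\bf Step 4: there are no other masses.} The branches $y_\nu$ of $\Psi$ with $\nu\notin\cN$ avoid the strips, so they are also branches of $\Phi$. Let $y(B)$ be any branch of $\Phi$, with any ratio $\nu$. By \eqref{ord}, it lies between $y_{\nu_-}$ and $y_{\nu_+}$ whenever $\nu_-<\nu<\nu_+$ and $\nu_\pm\notin\cN$. Since $\Psi_y$ is nondecreasing in $y$ and the complement of $\cN$ is dense, we get $\Psi_y(y(B),B)=\nu$. For $\nu\notin\cN$ this forces $y=y_\nu$. For $\nu=\nu_n$ it gives $\rho=\rho_\nu^0+W_n\ge\rho^0_\nu$, so every regular solution has $m\ge m_0$.

\medskip
If $\cN=-\cN$, we can make $L$ even in $J$. To do so, enumerate only the nonnegative ratios and accompany each modification by its mirror image under $y\to-y$. For $\nu_n>0$ take $d<y_n$, so that the two do not overlap. For $\nu_n=0$ make $K_n$ even and put the supports of $\xi_k,\tilde\xi_k$ in the right half of $S_n$. None of the estimates changes.

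Lastly, the rescaling $L\to B_*^2L(f/B_*^2,J/B_*^2)$ moves the boundary of the Maxwell region to any $B=B_*$. It preserves \eqref{m0}, with $r_*=\sqrt{|q_m|/B_*}$. This completes the proof of our main result.

\begin{theorem}\label{t4}
Let $\cN\subset\mathbb R$ be at most countable, and let $B_*>0$. There is a $C^\infty$ Lagrangian on the whole $(f,J)$ plane, with $L_f>0$ everywhere and $L=f$ for $B\le B_*$, whose set of exceptional ratios is exactly $\cN$. For any charges with $q_m\ne0$, the set of masses of its regular solutions is
\[
 [m_0,\infty)\quad\text{if }q_e/q_m\in\cN,\qquad\qquad \{m_0\}\quad\text{if }q_e/q_m\notin\cN,
\]
where $m_0$ depends on the charges and obeys \eqref{m0}. Each of these masses is attained by a regular solution that satisfies the DEC, is $C^\infty$ for $r>0$, and is exactly RN for $r\ge r_*$. For $q_e/q_m\in\cN$ its metric is also $C^\infty$ at the center. If $\cN=-\cN$, the Lagrangian can be chosen parity-invariant.
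\end{theorem}

When $2m>r_*+q^2/r_*$, we have $A(r_*)<0$. The solution is then a BH whose entire exterior is the dyonic RN one.

A mass threshold of the size \eqref{m0} cannot be avoided. In any theory with $L=f$ for $B\le B_*$, the condition $\rho+p\ge0$ implies $\rho\ge q^2/r_*^4$ for $r\le r_*$. A regular solution obeying it therefore has $m\ge2q^2/(3r_*)$.

The threshold disappears if we give up the energy conditions and $L_f>0$. Add a third binary sequence in Step~3, with steps of heights $-\alpha_k$. Finitely many of them lower the mass by as much as we wish, so every real $m$ is attained for each ratio in $\cN$.

\section{Conclusion}

We have described the dyonic solutions of GR coupled to any NED with a Maxwell limit, without the monotonicity conditions of \cite{B17}, and found how much freedom the regular ones can have. The fixed charge ratio of \cite{TST,BJS} is not necessary: the single analytic theory \eqref{L1} has regular solutions for all charges that the electric no-go theorem allows. The relation between mass and charges holds outside a countable set of ratios, and nothing more can be said about that set in general.

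Dirac quantization confines the charges to a lattice, so their ratios form a countable set. Taking this set as $\cN$, we obtain one minimally coupled theory, exactly Maxwellian in weak fields, in which every allowed pair of charges with $q_m\ne0$ is carried by regular BHs of every sufficiently large mass, all obeying the DEC.

These are existence results, and we make no claim of stability; see \cite{DFT,CL} on instabilities of regular cores. Singular solutions remain present, since the constant $m$ in \eqref{M} may always be chosen to violate \eqref{m}. Like every NED with regular BHs, our theories violate causality in strong fields \cite{RT}. In those of Section~5, moreover, $D$ and $B$ do not always determine $E$. By Theorem~\ref{t1}, this last feature is necessary whenever regular solutions with the same charges have different masses.

\end{document}
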